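# A short proof that robustly transitive and stably ergodic symplectic diffeomorphisms are partially hyperbolic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Horita and Tahzibi proved that every $C^1$-robustly transitive, and every $C^1$-stably ergodic, symplectic diffeomorphism of a closed manifold is partially hyperbolic. We give a short proof in all dimensions. It uses the Pugh–Robinson density theorem, Zehnder's smoothing theorem and three elementary lemmas on products of matrices. The main observation is that a long stretch of a periodic orbit, made of blocks with unitary derivative, can cancel whatever the derivative does on the rest of the orbit. This makes homoclinic classes and transitions unnecessary.

## 1. Introduction

Let $(M,\omega)$ be a closed symplectic manifold of dimension $2N\ge2$. Let $\mathrm{Diff}^1_\omega(M)$ be its group of $C^1$ symplectic diffeomorphisms, with the $C^1$ distance $d_{C^1}$.

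A map is *transitive* if it has a dense forward orbit. It is *robustly transitive* if all maps in a neighbourhood of it in $\mathrm{Diff}^1_\omega(M)$ are transitive. A $C^2$ map is *stably ergodic* if all $C^2$ maps in such a neighbourhood are ergodic for the volume $\omega^N$.

A continuous $Df$-invariant splitting $TM=E\oplus F$ into nonzero bundles is *dominated*, written $E\succ F$, if there are $C>0$ and $0<\tau<1$ such that
$$|Df^nw|\le C\tau^n|Df^nv|\qquad\text{for all }n\ge0,\ x\in M\text{ and unit }v\in E_x,\ w\in F_x .$$
We call $f$ *partially hyperbolic* if there is an invariant splitting $TM=E^u\oplus E^c\oplus E^s$ with $E^u\succ E^c\oplus E^s$ and $E^u\oplus E^c\succ E^s$, where $E^u$ is uniformly expanded and $E^s$ is uniformly contracted. We allow $E^c=0$. This implies the two-bundle definition used in [HT].

**Theorem 1** (Horita–Tahzibi [HT]). *Every robustly transitive symplectic diffeomorphism of $M$ is partially hyperbolic. So is every stably ergodic one.*

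We deduce it from the following statement.

**Theorem 2.** *Let $f\in\mathrm{Diff}^1_\omega(M)$ be transitive and not partially hyperbolic. Then every neighbourhood of $f$ contains a $C^\infty$ symplectic diffeomorphism $h$ with a positive iterate equal to the identity on a nonempty open set.*

*Proof of Theorem 1.* Such an $h$ is not transitive, since a dense forward orbit would enter the open set and hence be finite. Ergodic maps are transitive, because nonempty open sets have positive volume. So $h$ is not ergodic either. A robustly transitive or stably ergodic $f$ is therefore transitive and is not a limit of such maps $h$. By Theorem 2 it is partially hyperbolic. ∎

### Earlier proofs

Newhouse [N] and Arnaud [A] related the absence of partial hyperbolicity to totally elliptic periodic points in dimensions 2 and 4. In general dimension I know of the following approaches.

* Horita and Tahzibi [HT] adapt the method of Bonatti, Díaz and Pujals [BDP]. They use the generic density of hyperbolic periodic points [N] and of homoclinic points [X], and linear systems with transitions. Their linear argument requires diagonalization, Mañé's two-dimensional dichotomy, an induction over quotient bundles, a case analysis of colliding eigenvalues, and symplectic transitions that permute eigenspaces.
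* Saghin and Xia [SX] prove, in a twenty-page paper, that a map which is not partially hyperbolic can be perturbed to have a totally elliptic periodic point in any given open set.
* Avila, Bochi and Wilkinson [ABW, Theorem 3.5] give a different route to periodic points with elliptic centre. It relies on two deep results: Bochi's work on generic symplectic Lyapunov exponents [B] and Mañé's ergodic closing lemma [M].

Buzzi, Crovisier and Fisher [BCF] develop related perturbation results for individual periodic symplectic cocycles, building on the corresponding theory for $GL(d,\mathbb R)$.

### What is new

The theorems are known, and the contribution is the proof. Apart from textbook facts, it quotes only two results, on both of which [HT] also depends.

**Density theorem** (Pugh–Robinson [PR]). *The maps whose periodic points are dense in $M$ form a dense subset of $\mathrm{Diff}^1_\omega(M)$.*

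**Smoothing theorem** (Zehnder [Z]). *The $C^\infty$ symplectic diffeomorphisms are dense in $\mathrm{Diff}^1_\omega(M)$.*

The proof needs no invariant manifolds, homoclinic points, Markov partitions, Oseledets theorem, ergodic closing lemma or induction on dimension. It has three ingredients.

1. If a periodic orbit may be traversed many times, lack of domination lets us lower its exponents (Lemma 3). Minimizing gives exponents close to zero.
2. A product with small exponential growth can be made exactly unitary (Lemma 4).
3. A nearby periodic orbit follows the first one many times, and then does something over which we have no control. Small rotations along the first part make the full product a square root of $-I$, whatever the second part is (Lemma 5).

The first ingredient is the exchange of directions of Mañé and Bochi–Viana [BV2], in a form close to that of Bochi and Morris [BM]. The second is a finite relative of a theorem of Bochi and Navas [BN], whose conclusion is conjugacy to a unitary cocycle. We prove it by a penalized minimization in the style of Ekeland's variational principle. To my knowledge, the third ingredient and its combination with the second are new. They replace the theory of transitions.

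Section 3 reproves two standard facts so that the argument is complete.

## 2. Three lemmas on symplectic matrices

Identify $\mathbb R^{2N}$ with $\mathbb C^N$. Let $J$ be multiplication by $i$, and let $\omega(u,v)=\langle Ju,v\rangle$. The symplectic group is $\mathrm{Sp}=\{A:A^TJA=J\}$. For $A\in\mathrm{Sp}$ we have $A^{-1}=J^{-1}A^TJ$. Hence $\|A^{-1}\|=\|A\|\ge1$, and $\|A\|=1$ exactly when $A$ is unitary.

Put
$$d(A,B)=\log\bigl(1+\|BA^{-1}-I\|\bigr).$$
This is a metric on $\mathrm{Sp}$, because $\|P^{-1}-I\|=\|P-I\|$ and $1+\|PQ-I\|\le(1+\|P-I\|)(1+\|Q-I\|)$. It induces the usual topology, and its closed balls are compact.

A *word* is a sequence $B=(B_1,\dots,B_n)$ in $\mathrm{Sp}$. Its *product* is $\Pi(B)=B_n\cdots B_1$. We write $B^r$ for $B$ repeated $r$ times. For words of equal length, $d(A,B)=\max_j d(A_j,B_j)$.

The *exponents* $\lambda_1\ge\dots\ge\lambda_{2N}$ of $B$ are the numbers $\frac1n\log|z|$, where $z$ runs over the eigenvalues of $\Pi(B)$ with multiplicity. They are unchanged by repetition, and $\lambda_{2N+1-i}=-\lambda_i$. With $\rho$ denoting spectral radius, put
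$$L_i(B)=\lambda_1+\dots+\lambda_i=\tfrac1n\log\rho\bigl(\wedge^i\Pi(B)\bigr),\qquad \Phi(B)=L_1(B)+\dots+L_N(B).$$

Suppose $\lambda_k>\lambda_{k+1}$. Let $E_0\oplus F_0$ be the $\Pi(B)$-invariant splitting that separates the $k$ eigenvalues of largest modulus from the others. Extend $B$ periodically, and define $E_j,F_j$ for $j\in\mathbb Z$ by $E_j=B_jE_{j-1}$ and $F_j=B_jF_{j-1}$. We call $B$ *$(k,\ell)$-dominated* if
$$|B_{j+\ell}\cdots B_{j+1}v|\ge2\,|B_{j+\ell}\cdots B_{j+1}w|\qquad\text{for all }j\text{ and unit }v\in E_j,\ w\in F_j.\tag{1}$$

**Lemma 3** (lowering the exponents). *For every $\varepsilon>0$ there is $\ell$ with the following property. Suppose that $k\le N$, that $\gamma=\lambda_k(B)-\lambda_{k+1}(B)>0$, and that $B$ is not $(k,\ell)$-dominated. Then some word $B'$ within $\varepsilon$ of a repetition of $B$ has $\Phi(B')<\Phi(B)-\gamma/3$.*

*Proof.* Let $\eta=\frac12\min(\varepsilon,1)$, and choose $\ell$ with $\eta^2(1+\eta^2)^{\ell-1}\ge2$. Call two lines *close* if the sine of their angle is at most $\eta$. For example, $\mathbb Ru$ and $\mathbb Ru'$ are close if $u\neq0$ and $|u'-u|\le\eta|u|$.

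A line can be sent to any close line by a unitary $R$ with $\|R-I\|\le\varepsilon$. Indeed, the lines contain unit vectors $e,e'$ with $|e-e'|\le2\eta$. Send $e$ to $e'$ by a rotation if $N=1$. Otherwise use an element of $SU(2)$ acting on a complex 2-plane that contains both, extended by the identity on the orthogonal complement. In both cases $\|R-I\|=|e-e'|$. We call the replacement of $B_j$ by $RB_j$ a *jump at time $j$*.

*Exchanging directions.* By periodicity, (1) fails at some time $a\ge1$, for unit vectors $v\in E_a$ and $w\in F_a$. Replacing $B$ by a repetition, assume $a+\ell\le n$. Let $v_i,w_i$ be the images of $v,w$ at time $a+i$, so that $|v_\ell|<2|w_\ell|$. We steer the line $\mathbb Rv$ to $\mathbb Rw_\ell$ with at most one jump at each of the times $a,\dots,a+\ell$.

If $\mathbb Rv_i$ and $\mathbb Rw_i$ are close for some $0\le i\le\ell$, one jump suffices. Otherwise
$$|v_i+tw_i|\ge\eta t|w_i|\qquad(0\le i\le\ell,\ t>0).$$
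Put $t_i=\eta(1+\eta^2)^i$, and jump between the lines spanned by the following vectors.

* At time $a$, jump from $v_0$ to $v_0+t_0w_0$. This is allowed since $|t_0w_0|=\eta|v_0|$.
* At time $a+i$, for $0<i<\ell$, jump from $v_i+t_{i-1}w_i$ to $v_i+t_iw_i$. The difference has norm $\eta^2t_{i-1}|w_i|\le\eta|v_i+t_{i-1}w_i|$.
* At time $a+\ell$, jump from $v_\ell+t_{\ell-1}w_\ell$ to $w_\ell$. This is allowed since $|v_\ell|<2|w_\ell|\le\eta|t_{\ell-1}w_\ell|$.

In either case we obtain a word $\tilde B$ within $\varepsilon$ of $B$ whose product $\tilde P$ sends a nonzero vector of $E_0$ into $F_0$.

*The effect on the exponents.* Let $P=\Pi(B)$ and $G=\wedge^kP$. There is a $G$-invariant splitting $\wedge^k\mathbb R^{2N}=\wedge^kE_0\oplus H$, where $H$ is spanned by the $k$-vectors with a factor in $F_0$. We have
$$\rho(G)=e^{nL_k(B)},\qquad \rho(G|H)=e^{n(L_k(B)-\gamma)}.$$
By construction, $\wedge^k\tilde P$ maps $\wedge^kE_0$ into $H$. Estimating on each of the two summands gives
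$$\|\wedge^k(P^r\tilde PP^r)\|\le C\,\|G^r\|\,\|G^r|H\|,$$
with $C$ independent of $r$. For every $i$ we also have $\|\wedge^i(P^r\tilde PP^r)\|\le C\|\wedge^iP^r\|^2$.

Let $B'$ be the concatenation of $B^r$, $\tilde B$ and $B^r$. It lies within $\varepsilon$ of $B^{2r+1}$. The spectral radius formula gives
$$\limsup_{r\to\infty}L_k(B')\le L_k(B)-\gamma/2,\qquad \limsup_{r\to\infty}L_i(B')\le L_i(B)\quad\text{for all }i.$$
So any large $r$ works. ∎

**Lemma 4** (making the product unitary). *Let $A$ be a word of length $n$, and let $\alpha=\frac1n\log\|\Pi(A)\|$. Some word $B$ with $d(A,B)\le2\alpha$ has unitary product.*

*Proof.* Among words of length $n$, let $B$ minimize
$$\Psi(B)=\tfrac1n\log\|\Pi(B)\|+\tfrac12d(A,B).$$
Both terms are nonnegative and closed balls are compact. So a minimizer exists, and $d(A,B)\le2\Psi(A)=2\alpha$. Let $P=\Pi(B)$, and suppose for a contradiction that $\sigma=\|P\|>1$.

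Let $V=\ker(P^TP-\sigma^2I)$. Since $P^TP$ is symplectic, $\omega=\sigma^4\omega$ on $V$, so $V$ is isotropic. Each $V_j=B_j\cdots B_1V$ is then isotropic too, which means that $V_j\perp JV_j$.

For $t\ge0$, let $D_j(t)$ act as $e^{-t}$ on $V_j$, as $e^t$ on $JV_j$, and as the identity on $(V_j\oplus JV_j)^\perp$. This map is symplectic. The word $B(t)=(D_j(t)B_j)_j$ is at distance $t$ from $B$, and its product $P_t$ equals $e^{-nt}P$ on $V$.

We have $PV\perp P(V^\perp)$ and $\|P|V^\perp\|<\sigma$. Since $P_t$ is smooth in $t$, there are $c,C>0$ such that, for small $t$ and all $x\in V$, $y\in V^\perp$,
$$|P_t(x+y)|^2\le\sigma^2e^{-2nt}|x|^2+Ct|x||y|+(\sigma^2e^{-2nt}-c)|y|^2 .$$
As $Ct|x||y|-c|y|^2\le C^2t^2|x|^2/(4c)$, this gives $\|P_t\|\le\sigma e^{-nt}+O(t^2)$. Therefore
$$\Psi(B(t))\le\Psi(B)-t+t/2+O(t^2),$$
which contradicts minimality. ∎

**Lemma 5** (cancelling an arbitrary matrix). *Let $B$ be a word with unitary product, and let $r\ge1$. For every $T\in\mathrm{Sp}$ there is a word $B'$ with $d(B',B^r)\le\pi/r$ and $(T\,\Pi(B'))^2=-I$.*

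The bound $\pi/r$ does not depend on $T$.

*Proof.* Let $U=\Pi(B)$. Take the polar decomposition $T=SO$, where $S\in\mathrm{Sp}$ is symmetric and $O$ is unitary. The unitary matrix $O^{-1}JU^{-r}$ has a unitary $r$-th root $R$ with $\|R-I\|\le\pi/r$.

For $i=1,\dots,r$, multiply the last letter of the $i$-th copy of $B$ on the left by $U^{i-r}RU^{r-i}$. Since $U$ is unitary, the resulting word $B'$ is within $\pi/r$ of $B^r$. Its product telescopes to $R^rU^r=O^{-1}J$. Hence $T\,\Pi(B')=SJ$, and
$$(SJ)^2=(S^TJS)J=J^2=-I.\qquad∎$$

## 3. Two standard facts

Fix an almost complex structure $J$ on $M$ compatible with $\omega$, and use the associated Riemannian metric. Unitary frames turn symplectic maps between tangent spaces into elements of $\mathrm{Sp}$. The distance $d$ does not depend on the frames.

The first fact is a smooth symplectic form of Franks' lemma [F]; compare [BCF, §3].

**Lemma 6.** *For every neighbourhood $\mathcal U$ of $f$ in $\mathrm{Diff}^1_\omega(M)$ there is $\delta>0$ with the following property. Let $g\in\mathrm{Diff}^1_\omega(M)$ satisfy $d_{C^1}(f,g)<\delta$, and let $q_j=g^j(q)$ be an orbit of least period $m$. For $1\le j\le m$, let $A_j:T_{q_{j-1}}M\to T_{q_j}M$ be symplectic linear maps with $d(A_j,Dg(q_{j-1}))<\delta$. If $A_m\cdots A_1$ has finite order, then some $C^\infty$ map $h\in\mathcal U$ has a positive iterate equal to the identity near $q$.*

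*Proof.* Approximate $g$ by a smooth symplectic $g'$, using the smoothing theorem. Move each point $g'(q_{j-1})$ back to $q_j$ by the time-one map of a Hamiltonian that is linear in a Darboux chart, cut off by a fixed bump function near $q_j$. These corrections tend to the identity as $g'\to g$. Since the hypotheses are strict inequalities, we may assume that $g$ is smooth.

Fix a finite Darboux atlas whose charts and their inverses have bounded derivatives. Centre a translate of one of its charts at each point of the orbit. Let $c_j$ be the germ sending $q_{j-1}$ to $q_j$ that is linear in these charts and has derivative $A_j$. Then $\phi_j=c_j\circ g^{-1}$ is a smooth symplectic germ fixing $q_j$, with derivative $I+O(\delta)$ there.

In the chart, $\phi_j:(x,y)\mapsto(X,Y)$ has a smooth generating function $W$:
$$X=x+\partial_YW(x,Y),\qquad y=Y+\partial_xW(x,Y),$$
with $W(0)=0$, $DW(0)=0$ and $D^2W(0)=O(\delta)$. Let $\beta$ be a fixed bump function equal to $1$ near $0$. For small $s$, Taylor's formula shows that $\beta(\cdot/s)W$ has $C^2$ norm $O(\delta)$. By the same equations, it generates a smooth symplectic diffeomorphism $\psi_j$ that is $O(\delta)$-close to the identity in $C^1$. This map equals $\phi_j$ near $q_j$ and is supported within $O(s)$ of $q_j$. The constants depend only on the atlas and on $\beta$.

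For small $s$ the supports are disjoint. So $h=\psi_1\circ\dots\circ\psi_m\circ g$ lies in $\mathcal U$ if $\delta$ is small enough, independently of $m$. Near $q$, the map $h^m=c_m\circ\dots\circ c_1$ is linear in the chart and has finite order. ∎

The second fact was observed by Mañé and proved in general by Bochi and Viana [BV1].

**Lemma 7.** *If $f\in\mathrm{Diff}^1_\omega(M)$ has a dominated splitting $E\succ F$ with $\dim E\le N$, then $f$ is partially hyperbolic.*

*Proof.* Let $v\in E_x$ be a unit vector. The dimensions of $F_x$ and $J(\mathbb Rv\oplus F_x)$ add up to more than $2N$. So there is a unit vector $u\in F_x$ with $Ju=av+w$, where $w\in F_x$. Both $|a|$ and $|w|$ are uniformly bounded, because the angle between $E$ and $F$ is bounded below. By domination,
$$1=\omega(u,Ju)\le|Df^nu|\,|Df^n(Ju)|\le C'\tau^n|Df^nv|^2 .$$
Thus $E$ is uniformly expanded.

The symplectic complements form a continuous invariant splitting $E^\omega\oplus F^\omega$. The invariant form $\omega$ pairs $F^\omega$ with $E$, and $E^\omega$ with $F$. These pairings are nondegenerate, uniformly so by compactness. Hence there are $c,C>0$ such that, for unit $z\in F^\omega_x$ and $y\in E^\omega_x$,
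$$|Df^nz|\le C\,\|(Df^n|E_x)^{-1}\|,\qquad |Df^ny|\ge c\,\|Df^n|F_x\|^{-1}.$$
So $F^\omega$ is uniformly contracted and $E^\omega\succ F^\omega$.

A bundle contracted by $f$ or by $f^{-1}$ is isotropic. Therefore $E\subset E^\omega$ and $F^\omega\subset F$. With $E^c=E^\omega\cap F$, we get $E^\omega=E\oplus E^c$ and $F=E^c\oplus F^\omega$. The required splitting is $E\oplus E^c\oplus F^\omega$. ∎

## 4. Proof of Theorem 2

Let $f$ be transitive and not partially hyperbolic. A *$\delta$-loop* is a triple $(g,p,B)$ such that:

* $g\in\mathrm{Diff}^1_\omega(M)$ has dense periodic points, and $d_{C^1}(f,g)<\delta$;
* $p$ is a periodic point of $g$ whose orbit $p_j=g^j(p)$ is $\delta$-dense in $M$;
* $B=(B_1,\dots,B_n)$, where $n$ is any positive multiple of the period of $p$, and the $B_j:T_{p_{j-1}}M\to T_{p_j}M$ are symplectic linear maps with $d(B_j,Dg(p_{j-1}))<\delta$.

We regard $B$ as a word by choosing one unitary frame at each point of the orbit. Replacing $B$ by a word within $\varepsilon$ of a repetition of $B$ turns a $\delta$-loop into a $(\delta+\varepsilon)$-loop.

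### Step 1. A minimizing sequence

There are $\delta$-loops for every $\delta>0$. Indeed, by transitivity some finite segment $x,f(x),\dots,f^b(x)$ is $\delta/2$-dense. By the density theorem, choose $g$ very close to $f$ with dense periodic points, and then a periodic point $p$ very close to $x$. Take $B_j=Dg(p_{j-1})$.

The infimum of $\Phi$ over $\delta$-loops is monotone in $\delta$, and the exponents of $\delta$-loops are uniformly bounded for small $\delta$. So the limit
$$\Phi_*=\lim_{\delta\to0}\ \inf\{\Phi(B):(g,p,B)\text{ is a }\delta\text{-loop}\}$$
exists and is finite. Choose $\delta_\nu$-loops $(g_\nu,p^{(\nu)},B^{(\nu)})$ with $\delta_\nu\to0$ and $\Phi(B^{(\nu)})\to\Phi_*$. After passing to a subsequence, $\lambda_i(B^{(\nu)})\to\lambda_i^*$ for every $i$.

### Step 2. The limit exponents vanish

Suppose $\lambda_1^*>0$. Since $\lambda^*_{N+1}\le0$, there is $k\le N$ with $\gamma=\lambda_k^*-\lambda^*_{k+1}>0$. Choose $\varepsilon>0$ such that every $2\varepsilon$-loop has $\Phi>\Phi_*-\gamma/4$, and let $\ell$ be given by Lemma 3. For all large $\nu$, the word $B^{(\nu)}$ is $(k,\ell)$-dominated. Otherwise Lemma 3 would produce a $2\varepsilon$-loop with $\Phi<\Phi_*-\gamma/4$.

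This domination passes to $f$ by the usual compactness argument, which we recall. Let $E,F\subset T_xM$ be subspaces of dimensions $k$ and $2N-k$. Call the pair *good* if
$$|Df^\ell v|\ge2|Df^\ell w|\qquad\text{for all }i\in\mathbb Z\text{ and unit }v\in Df^iE,\ w\in Df^iF .$$
This forces $E\cap F=0$. The good pairs form a compact invariant set.

*There is a good pair at every $x$.* The orbits of the loops become dense, so we can choose times $j_\nu$ at which they converge to $x$. For each fixed $i\in\mathbb Z$, the map $B^{(\nu)}_{j_\nu+i+1}$ converges to $Df(f^ix)$. By (1), any limit of the splittings of $B^{(\nu)}$ at time $j_\nu$ is good.

*There is only one.* If $(E,F)$ is good, $w\in F$ and $u\notin F$, then $|Df^{i\ell}w|/|Df^{i\ell}u|\to0$ as $i\to\infty$. Suppose $(E',F')$ is also good and $F'\ne F$. Take $w\in F\setminus F'$ and $u\in F'\setminus F$. Then this ratio and its inverse both tend to $0$, which is impossible. Backward iteration gives $E'=E$ in the same way.

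Thus the good pairs form a continuous invariant splitting with $E\succ F$ and $\dim E=k\le N$. By Lemma 7, $f$ is partially hyperbolic, contrary to assumption. Hence $\lambda_1^*=0$.

### Step 3. A periodic point with derivative of finite order

Let $\mathcal U$ be a neighbourhood of $f$, and take $\delta$ from Lemma 6.

For any word $B$ of length $n$, we have $\frac1{sn}\log\|\Pi(B^s)\|\to\lambda_1(B)$ as $s\to\infty$. By Step 2, we can fix $\nu$ with $\delta_\nu+2\lambda_1(B^{(\nu)})<\delta/2$. Lemma 4, applied to a long repetition of $B^{(\nu)}$, then gives a $\delta/2$-loop $(g,p,B)$ with unitary product. Let $n$ be its length, and fix an integer $r>2\pi/\delta$.

Extend the unitary frames on the finite orbit of $p$ continuously to a neighbourhood of that orbit, and arbitrarily to the rest of $M$. By continuity, $p$ has an open neighbourhood $Z$ such that, for every $q\in Z$, the word
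$$\bigl(Dg(q),Dg(gq),\dots,Dg(g^{rn-1}q)\bigr)$$
is at distance less than $\delta/2$ from $B^r$.

Suppose first that $Z$ contains a periodic point $q$ of least period $m\ge rn$. Apply Lemma 5 with
$$T=Dg^{m-rn}(g^{rn}q).$$
Replace the first $rn$ derivatives along the orbit of $q$ by the letters of the resulting word $B'$, and keep the others. Each derivative moves by less than $\delta/2+\pi/r<\delta$. The product around the orbit is now $T\,\Pi(B')$, which has order $4$. Lemma 6 gives the required $h\in\mathcal U$.

Otherwise, every periodic point in $Z$ has least period less than $rn$. These points are dense in $Z$, so $g^{(rn)!}$ is the identity on $Z$. The derivative of $g$ around the orbit of $p$ then already has finite order. Lemma 6, applied at $p$ with the derivatives unchanged, gives $h$. ∎

**Remark.** Transitivity was used only to show that $\delta$-loops exist. If $M$ is connected, transitive maps are dense in $\mathrm{Diff}^1_\omega(M)$ by [ABC], so $\delta$-loops exist for every $f$. With that additional input, Theorem 2 holds without the transitivity assumption, in line with [SX]. Theorem 1 does not need it.

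## References

[A] M.-C. Arnaud, *The generic symplectic $C^1$-diffeomorphisms of four-dimensional symplectic manifolds are hyperbolic, partially hyperbolic or have a completely elliptic periodic point*, Ergodic Theory Dynam. Systems 22 (2002).

[ABC] M.-C. Arnaud, C. Bonatti, S. Crovisier, *Dynamiques symplectiques génériques*, Ergodic Theory Dynam. Systems 25 (2005).

[ABW] A. Avila, J. Bochi, A. Wilkinson, *Nonuniform center bunching and the genericity of ergodicity among $C^1$ partially hyperbolic symplectomorphisms*, Ann. Sci. Éc. Norm. Supér. 42 (2009), 931–979.

[B] J. Bochi, *$C^1$-generic symplectic diffeomorphisms: partial hyperbolicity and zero centre Lyapunov exponents*, J. Inst. Math. Jussieu 9 (2010); arXiv:0801.2960.

[BCF] J. Buzzi, S. Crovisier, T. Fisher, *Local perturbations of conservative $C^1$ diffeomorphisms*, Nonlinearity 30 (2017); arXiv:1612.06914.

[BDP] C. Bonatti, L. J. Díaz, E. Pujals, *A $C^1$-generic dichotomy for diffeomorphisms: weak forms of hyperbolicity or infinitely many sinks or sources*, Ann. of Math. 158 (2003), 355–418.

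[BM] J. Bochi, I. D. Morris, *Continuity properties of the lower spectral radius*, Proc. London Math. Soc. 110 (2015); arXiv:1309.0319.

[BN] J. Bochi, A. Navas, *A geometric path from zero Lyapunov exponents to rotation cocycles*, Ergodic Theory Dynam. Systems 35 (2015); arXiv:1112.0397.

[BV1] J. Bochi, M. Viana, *Lyapunov exponents: how frequently are dynamical systems hyperbolic?*, in Modern Dynamical Systems and Applications, Cambridge Univ. Press, 2004.

[BV2] J. Bochi, M. Viana, *The Lyapunov exponents of generic volume-preserving and symplectic maps*, Ann. of Math. 161 (2005), 1423–1485.

[F] J. Franks, *Necessary conditions for stability of diffeomorphisms*, Trans. Amer. Math. Soc. 158 (1971), 301–308.

[HT] V. Horita, A. Tahzibi, *Partial hyperbolicity for symplectic diffeomorphisms*, Ann. Inst. H. Poincaré Anal. Non Linéaire 23 (2006), 641–661; arXiv:math/0412072.

[M] R. Mañé, *An ergodic closing lemma*, Ann. of Math. 116 (1982), 503–540.

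[N] S. Newhouse, *Quasi-elliptic periodic points in conservative dynamical systems*, Amer. J. Math. 99 (1977), 1061–1087.

[PR] C. Pugh, C. Robinson, *The $C^1$ closing lemma, including Hamiltonians*, Ergodic Theory Dynam. Systems 3 (1983), 261–313.

[SX] R. Saghin, Z. Xia, *Partial hyperbolicity or dense elliptic periodic points for $C^1$-generic symplectic diffeomorphisms*, Trans. Amer. Math. Soc. 358 (2006), 5119–5138.

[X] Z. Xia, *Homoclinic points in symplectic and volume-preserving diffeomorphisms*, Comm. Math. Phys. 177 (1996), 435–449.

[Z] E. Zehnder, *Note on smoothing symplectic and volume-preserving diffeomorphisms*, in Geometry and Topology, Lecture Notes in Math. 597, Springer, 1977, 828–854.
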